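\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{Theorem}{Theorem}
\renewcommand{\theTheorem}{\Alph{Theorem}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lambda}
\newcommand{\ps}[1]{\langle #1\rangle}
\DeclareMathOperator{\wind}{wind}
\DeclareMathOperator{\dist}{dist}
\let\Re\relax\DeclareMathOperator{\Re}{Re}
\let\Im\relax\DeclareMathOperator{\Im}{Im}

\title[Clark's similarity problem]{Clark's similarity problem and resolvent growth for Toeplitz operators with rational symbols}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
In 1978, D.~N.~Clark conjectured that a Toeplitz operator $T_F$ whose rational symbol maps the unit circle into a Jordan curve, with nonnegative winding number, is similar to the direct sum of an analytic Toeplitz operator and a normal operator. We disprove this conjecture and determine exactly the symbols for which it holds. For arbitrary rational symbols, we characterize the operators $T_F$ which are similar to a normal operator, and those whose spectrum is a $K$-spectral set. We also prove that the resolvent of $T_F$ is always $O(\dist(\la,\sigma(T_F))^{-4/3})$ near the spectrum, and that the exponent $4/3$ is attained by a banded Toeplitz matrix. This answers a question of Golinskii, Kupin and Vishnyakova.
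\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the structure, up to similarity, of Toeplitz operators with rational symbols on the Hardy space $H^2$ of the unit disk $\D$. Throughout, $F$ is a non-constant rational function without poles on the unit circle $\T$, and
\[
T_Fx=P_+(Fx),\qquad x\in H^2,
\]
where $P_+$ is the orthogonal projection of $L^2(\T)$ onto $H^2$.

Suppose that $F(\T)$ lies on a Jordan curve $\Gamma$, and winds $\nu\ge0$ times around the interior $G$ of $\Gamma$. Let $\tau$ map $\D$ conformally onto $G$. One says that $F$ \emph{backs up} on those arcs of $\T$ along which it travels on $\Gamma$ in the negative direction. Let $M_-$ be the multiplication by $F$ on $L^2$ of the union of these arcs. In his contribution \cite{Clark78} to the collection \emph{99 unsolved problems in linear and complex analysis}, Clark proposed a conjecture which we paraphrase as follows:
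\begin{equation}\label{eq:clark}
T_F\quad\text{is similar to}\quad T_\tau^{(\nu)}\oplus M_-.
\end{equation}
Here $T_\tau^{(\nu)}$ is the direct sum of $\nu$ copies of $T_\tau$, and is absent if $\nu=0$.

Similarity theorems of this kind were obtained, under additional assumptions on the symbol or on the curve, by Clark and Morrel \cite{CM}, Clark \cite{Clark80,ClarkLoops}, Wang \cite{Wang} and Peller \cite{Peller}; see also Gamal' \cite{Gamal} for unimodular symbols. Yakubovich \cite{Y87,Y91,Y96} built a general model theory, which covers in particular smooth symbols with non-vanishing derivative whose curves have finitely many self-intersections and winding numbers of constant sign. Our concern here is with the critical points of $F$ on $\T$, on which we make no assumption.

The \emph{order} $m(\zeta)$ of a point $\zeta\in\T$ is the multiplicity of $\zeta$ as a zero of $F-F(\zeta)$. A point of even order is called a \emph{cusp point} if $F$ is injective on some open arc of $\T$ containing it, and a \emph{turning point} otherwise. At a turning point the curve retraces its steps. At a cusp point it draws two distinct tangent arcs, which bound a thin region that we call the \emph{horn}. A cusp of $\Gamma$ is \emph{inward} if its horn lies outside $G$, as for the cardioid. Our first result settles Clark's problem.

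\begin{Theorem}\label{th:A}
Suppose that $F(\T)$ lies on a Jordan curve $\Gamma$ and that $\nu\ge0$. Then \eqref{eq:clark} holds if and only if the following two conditions are satisfied:
\begin{enumerate}
\item[(i)] near each cusp point, $F$ travels on $\Gamma$ in the positive direction;
\item[(ii)] whenever $\zeta$ is a cusp point, $F(\zeta)$ is an inward cusp, and $\zeta'\in\T$ satisfies $F(\zeta')=F(\zeta)$, we have
\[
m(\zeta')\le\begin{cases}3\,m(\zeta)&\text{if $\zeta'$ is a cusp point,}\\ m(\zeta)&\text{if $\zeta'$ is a turning point.}\end{cases}
\]
\end{enumerate}
\end{Theorem}

Both conditions can fail, so the conjecture is false. Condition (i) is violated by the Laurent polynomial
\begin{equation}\label{eq:F0}
F_0(z)=(z+z^{-1})^2+i\,(z+z^{-1})^3 .
\end{equation}
Condition (ii) can be violated by a symbol which never backs up (Example~\ref{ex:cardioid}).

The remaining results involve no hypothesis on the shape of $F(\T)$. An operator $T$ has \emph{linear resolvent growth} if $\|(T-\la)^{-1}\|\le C/\dist(\la,\sigma(T))$ for all $\la\notin\sigma(T)$.

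\begin{Theorem}\label{th:B}
For a rational symbol $F$, the following are equivalent:
\begin{enumerate}
\item[(1)] $T_F$ is similar to a normal operator;
\item[(2)] $\sigma(T_F)=F(\T)$ and $T_F$ has linear resolvent growth;
\item[(3)] $\sigma(T_F)=F(\T)$ and $F$ has no cusp point.
\end{enumerate}
In this case the normal operator is absolutely continuous with respect to arc length, and its multiplicity at almost every $\la$ is $\frac12\#\{t\in\T:F(t)=\la\}$.
\end{Theorem}

The growth of Toeplitz resolvents has a history of its own. Treil \cite{Treil} showed that it can be arbitrarily fast for continuous symbols. Peller \cite{Peller} proved that it is linear for sufficiently regular symbols when the spectrum is circularly convex. Golinskii, Kupin and Vishnyakova \cite{GKV} obtained a quadratic bound for all Laurent polynomials, observing that it extends to rational symbols, and a linear bound for a class of Laurent polynomials which they call regular. They left open whether the linear bound holds for every Laurent polynomial. Local linear bounds were then given by Golinskii and Kupin \cite{GK}. It turns out that the true exponent is neither $1$ nor $2$.

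\begin{Theorem}\label{th:C}
For every rational symbol $F$ there is a constant $C$ such that
\[
\|(T_F-\la)^{-1}\|\le C\dist(\la,\sigma(T_F))^{-4/3}\quad\text{whenever } 0<\dist(\la,\sigma(T_F))\le1 .
\]
For $F=F_0$, the exponent $4/3$ cannot be lowered. If $F$ has no cusp point, then $T_F$ has linear resolvent growth.
\end{Theorem}

We also decide, for every rational $F$, whether $\sigma(T_F)$ is a $K$-spectral set for $T_F$ (Theorem~\ref{th:spectral}). This is always the case in the absence of cusp points.

The idea of turning $T_F$ into multiplication by the independent variable, by pairing vectors with eigenvectors of the adjoint, is that of Clark and Yakubovich \cite{Clark80,Y91}. We apply it to generalized eigenvectors attached to the points of $F(\T)$. What allows us to pass through critical points is an estimate (Lemma~\ref{lem:main}) which depends only on how the roots of $F-\la$ near each such point are distributed between the two sides of $\T$. None of the similarity theorems quoted above is used in the proofs.

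Section~\ref{s:2} collects standard facts, and Section~\ref{s:3} describes the roots of $F-\la$ near $\T$. Theorem~\ref{th:C} is proved in Section~\ref{s:4}, and the criterion for $K$-spectrality in Section~\ref{s:5}. In Section~\ref{s:6} we construct a subnormal model for $T_F$, from which Theorems~\ref{th:B} and~\ref{th:A} are deduced in Section~\ref{s:7}.

\section{Reminders and notation}\label{s:2}

We write $T=T_F$ and $d(\la)=\dist(\la,F(\T))$, and we denote by $\wind(\la)$ the winding number of $F|_\T$ around $\la\notin F(\T)$. The space of functions holomorphic near $\overline\D$ is denoted by $\mathcal O$; it is dense in $H^2$ and invariant under $T$. Constants implied by $\lesssim$ and $\asymp$ never depend on $\la$ or on the vectors involved.

\subsection{Reminders on Toeplitz operators}
For $\la\notin F(\T)$, the operator $T-\la$ is Fredholm of index $-\wind(\la)$. It is left invertible if $\wind(\la)\ge0$, and
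\[
\sigma(T)=F(\T)\cup\{\la\notin F(\T):\wind(\la)\ne0\};
\]
see \cite{BS}. In particular $d(\la)=\dist(\la,\sigma(T))$ for $\la\notin\sigma(T)$.

Let $Q$ be the monic polynomial whose zeros are the poles of $F$ in $\D$, with multiplicities. Put $n=\deg Q$ and
\[
\mathcal R=\{r/Q: r\text{ is a polynomial of degree}<n\}\subset L^2(\T)\ominus H^2 .
\]
For every $u\in H^2$ we have
\begin{equation}\label{eq:range}
(T-\la)u=(F-\la)u-\rho_0,\qquad\text{where }\rho_0=Fu-P_+(Fu)\in\mathcal R .
\end{equation}
By a \emph{root} we always mean a solution of $F(z)=\la$. If $\la\notin F(\T)$, there are $n+\wind(\la)$ roots in $\D$, counted with multiplicity.

\begin{fact}\label{f:eig}
If $\wind\ge0$ on $\C\setminus F(\T)$, then $T$ has no eigenvalue.
\end{fact}

\begin{proof}
By continuity, for every $\la\in\C$ there are at least $n$ roots in $\overline\D$. If $(T-\la)u=0$, then $Q(F-\la)u$ is a polynomial of degree less than $n$. Since $u\in H^2$, it vanishes at all these roots, with multiplicities. Hence $u=0$.
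\end{proof}

\subsection{Reminders on subnormal operators}
We say that $\sigma(T)$ is \emph{$K$-spectral} if there is a constant $K$ such that $\|f(T)\|\le K\max_{\sigma(T)}|f|$ for all rational $f$ with poles off $\sigma(T)$. By Runge's theorem, the inequality then holds for all $f$ holomorphic near $\sigma(T)$.

The following facts can be found in \cite{Conway}. The spectrum of a subnormal operator is $K$-spectral with $K=1$. A subnormal operator whose spectrum has zero area is normal. The minimal normal extension is unique up to unitary equivalence.

\section{Roots near the unit circle}\label{s:3}

\subsection{Clusters}
Let $\zeta\in\T$ have order $m$, and put $\la_0=F(\zeta)$ and $\delta=|\la-\la_0|^{1/m}$. For $\la\ne\la_0$ close to $\la_0$, there are $m$ simple roots near $\zeta$, which form the \emph{cluster} of $\zeta$. Distinct roots $z,z'$ of the cluster satisfy
\begin{equation}\label{eq:cluster}
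|z-\zeta|\asymp\delta,\qquad|z-z'|\asymp\delta,\qquad |F'(z)|\asymp\delta^{m-1}.
\end{equation}
If $\la\notin F(\T)$ and $a$ roots of the cluster lie in $\D$, we call $e=2a-m$ the \emph{excess} of $\zeta$ at $\la$. The point $\zeta$ divides a small arc of $\T$ into two \emph{half-arcs}. Their images leave $\la_0$ in opposite directions if $m$ is odd, and in the same direction if $m$ is even.

\begin{lemma}\label{lem:excess}
Let $\la\notin F(\T)$ be close to $\la_0$.
\begin{enumerate}
\item[(a)] If $m$ is odd, then $e=\pm1$.
\item[(b)] If $\zeta$ is a turning point, the two half-arcs have the same image near $\la_0$, and $e=0$.
\item[(c)] If $\zeta$ is a cusp point, then $e=0$ outside the horn. In the horn, $d(\la)\lesssim\delta^{m+1}$, and $e=2$ or $e=-2$ according as the horn lies to the left or to the right of the oriented curve. There, the two roots closest to $\T$ are both inside $\D$ if $e=2$, and both outside if $e=-2$; the other roots of the cluster are at distance $\asymp\delta$ from $\T$.
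\end{enumerate}
\end{lemma}

\begin{proof}
Choose a conformal coordinate $s$ at $\zeta$ in which $F=\la_0+cs^m$ and $\D$ is given by $\Im s>h(\Re s)$, where $h$ is real-analytic and $h(0)=h'(0)=0$. The cluster is a regular $m$-gon centered at $0$. Except for vertices with $|\Im s|\lesssim\delta^2$, a vertex is in $\D$ exactly when $\Im s>0$.

Let $m$ be odd. If there is no exceptional vertex, then $a=(m\pm1)/2$. Otherwise there is exactly one, and the real axis splits the others evenly. This gives (a).

Let $m$ be even. The vertices come in pairs $\pm s$, and each pair has exactly one point in $\D$, with the possible exception of one pair close to the real axis. Two distinct points of $\T$ near $\zeta$ have the same image only if their coordinates are opposite. By analyticity, $\zeta$ is therefore a turning point if and only if $h$ is odd. In this case $s\mapsto-s$ exchanges the two sides of $\T$, which gives (b).

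If $h$ is not odd, then $h(t)+h(-t)$ has a constant nonzero sign for small $t>0$. The horn is the image of the region $\{s=t+iy: t>0,\ y\text{ between }h(t)\text{ and }-h(-t)\}$, whose width is $O(t^2)$. A pair $\pm s$ lies on one side of $\T$ exactly when one of its points belongs to this region. Since $\D$ lies to the left of $\T$, (c) follows.
\end{proof}

\subsection{Edges and sectors}\label{ss:sectors}
Fix $\la_0\in F(\T)$. Let $\zeta_1,\zeta_2,\dots$ be its preimages on $\T$, and $m_1,m_2,\dots$ their orders. We set
\[
\eps=|\la-\la_0|,\qquad \delta_k=\eps^{1/m_k}.
\]
Let $U$ be a small disk centered at $\la_0$. Since $F(\T)$ is a semi-algebraic curve, its intersection with $U\setminus\{\la_0\}$ consists of finitely many disjoint analytic arcs from $\la_0$ to $\partial U$. These \emph{edges} are the images of the half-arcs at the points $\zeta_k$. They cut $U$ into simply connected \emph{sectors}. On each sector, the winding number and the excesses are constant. A sector on which $\wind=0$ is a \emph{resolvent sector}.

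We take $U$ of radius less than $1$, and so small that all roots are simple for $\la\in\overline U\setminus\{\la_0\}$. We may also fix $r_0<1<r_1$ such that, for $\la\in\overline U$, the annulus $r_0\le|\xi|\le r_1$ contains the clusters in its interior, and contains no other root and no pole of $F$. The roots in $\{|\xi|\le r_1\}$ are holomorphic functions of $\la$ on each sector, and extend continuously to each side of an edge.

\begin{fact}\label{f:branch}
Let $\zeta$ be a cusp point over $\la_0$, with edges $E$ and $E'$. Any $\zeta_k$ having a half-arc mapped onto $E$ is either a turning point, or a cusp point with edges $E$ and $E'$. Consequently, the jump of $\wind$ across $E$ is the difference between the numbers of cusp points which traverse $E\cup E'$ in one direction and in the other.
\end{fact}

\begin{proof}
We may assume that $\la_0=0$ and that $E$ is tangent to the positive real axis. Then $E$ is the graph of a Puiseux series $\sum c_jX^{j/\mu}$, $X>0$, with $\mu$ minimal. In a suitable real-analytic parameter $t$ on $\T$ near $\zeta_k$, we have $F=t^{m_k}+iY(t)$, where $t>0$ corresponds to $E$. As $Y$ is analytic and $\mu$ is minimal, $\mu$ divides $m_k$. So $F=\gamma(t^{m_k/\mu})$, with $\gamma(u)=u^\mu+i\sum c_ju^j$. If $m_k/\mu$ is even, $\zeta_k$ is a turning point. If it is odd, the two half-arcs go to the two halves of $\gamma$. Applied to $\zeta$, this shows that $\mu$ is even and that the second half of $\gamma$ is $E'$. The first assertion follows. The second one holds because a turning point traverses its edge once in each direction.
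\end{proof}

\subsection{Two seminorms}
For $x,y\in\mathcal O$ and $\la\in U\setminus\{\la_0\}$, put
\begin{align*}
p_\la(x)&=\sum_{|z|\le1}\frac{|x(z)|}{|F'(z)|^{1/2}}+\eps^{-1/4}\max_{|\xi|\le r_0}|x(\xi)|,\\
q_\la(y)&=\sum_{|w|\ge1}\frac{|y(1/\overline w)|}{|F'(w)|^{1/2}}+\eps^{-1/4}\|y\|,
\end{align*}
where $z$ and $w$ run over the roots in the clusters. We denote by $\|\cdot\|_{A^2}$ the norm of the Bergman space, and by $dA$ the area measure.

\begin{lemma}\label{lem:pq}
We have
\[
\int_{F(\T)\cap U}p_\la(x)^2\,|d\la|\lesssim\|x\|^2,\qquad \int_Up_\la(x)^2\,dA\lesssim\|x\|_{A^2}^2,\qquad p_\la(x)^2\lesssim\frac{\|x\|^2}{d(\la)} .
\]
The same estimates hold for $q_\la(y)$, with $\|y\|$ in all three right-hand sides. For fixed $x,y\in\mathcal O$, we have $p_\la(x)q_\la(y)=O(\eps^{-\theta})$ for some $\theta<1$.
\end{lemma}

\begin{proof}
When $\la$ runs along an edge, a root $z(\la)$ describes an arc with a Puiseux parametrization, which is thus $C^1$ up to its endpoints, and $|d\la|/|F'(z)|=|dz|$. Arc length on a $C^1$ arc in $\overline\D$ is a Carleson measure for $H^2$ (see \cite{Duren}), whence the first estimate. The second one follows from $dA(\la)=|F'(z)|^2dA(z)$. For the third one, combine $|x(z)|^2\le\|x\|^2/(1-|z|)$ with $d(\la)\le\eps$ and
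\[
d(\la)\le|F(z/|z|)-F(z)|\lesssim|F'(z)|\,\bigl|1-|z|\bigr| .
\]
The proofs for $q_\la$ are the same after reflection in $\T$. The last assertion follows from \eqref{eq:cluster}.
\end{proof}

\section{Left inverses and growth of the resolvent}\label{s:4}

\subsection{The main estimate}
Let $S$ be a sector on which $\wind\ge0$. Choose a set $Z(\la)$ of $n$ roots in $\D$, depending continuously on $\la\in S$. Let $a_k$ be the number of chosen roots in the cluster of $\zeta_k$, and put $e_k=2a_k-m_k$. We call $Z$ a \emph{selection} if $|e_k|\le2$ for all $k$. A selection is \emph{balanced} if
\begin{equation}\label{eq:balanced}
\frac{1-e_k}{m_k}+\frac{1+e_l}{m_l}\ge0\qquad\text{for all }k,l .
\end{equation}
This is automatic when $|e_k|\le1$ for all $k$. By Lemma~\ref{lem:excess}, a resolvent sector carries exactly one selection, made of all the roots in $\D$, and $e_k$ is then the excess of $\zeta_k$. We call the sector balanced if this selection is.

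Given a selection, set
\[
\alpha_k=\delta_k^{(1-e_k)/2},\qquad \beta_k=\delta_k^{(1+e_k)/2},\qquad g=\max\bigl(1,\ \max_{k,l}\alpha_k\beta_l\bigr).
\]
Then $g=1$ if $Z$ is balanced, and $g$ is a negative power of $\eps$ otherwise. Since $|e_k|=2$ forces $m_k\ge2$, we always have
\begin{equation}\label{eq:quarter}
\alpha_k\le\eps^{-1/4},\qquad\beta_k\le\eps^{-1/4}.
\end{equation}

For $x\in H^2$, let $\rho=\rho_\la x$ be the unique element of $\mathcal R$ such that $Qx-Q\rho$ vanishes on $Z(\la)$, and put
\[
L(\la)x=P_+\frac{x-\rho}{F-\la}.
\]
If $x=(T-\la)u$, then \eqref{eq:range} shows that $\rho=-\rho_0$. So $L(\la)$ is a left inverse of $T-\la$, holomorphic on $S$. On a resolvent sector it is the resolvent. For $x,y\in\mathcal O$, we shall study the function
\[
\Phi(\la)=\ps{(T_{1/(F-\la)}-L(\la))x,y}=\Bigl\langle\frac{\rho}{F-\la},y\Bigr\rangle_{L^2(\T)} .
\]

Let $\Pi$ be the monic polynomial with zero set $Z(\la)$. For $r_0<|\xi|\le r_1$, Lagrange's interpolation formula reads
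\begin{equation}\label{eq:lagrange}
\rho(\xi)=\frac{\Pi(\xi)}{Q(\xi)}\left[\sum_z\frac{Q(z)x(z)}{\Pi'(z)(\xi-z)}+\frac1{2\pi i}\int_{|\eta|=r_0}\frac{Q(\eta)x(\eta)\,d\eta}{\Pi(\eta)(\xi-\eta)}\right],
\end{equation}
where $z$ runs over the selected roots in the clusters. Put $y^\sharp(\xi)=\xi^{-1}\overline{y(1/\overline\xi)}$. Moving the contour from $\T$ to $|\xi|=r_1$, we get
\begin{equation}\label{eq:residue}
\Phi(\la)=\frac1{2\pi i}\int_{|\xi|=r_1}\frac{\rho\, y^\sharp}{F-\la}\,d\xi-\sum_w\frac{\rho(w)y^\sharp(w)}{F'(w)},
\end{equation}
where $w$ runs over the roots in the clusters with $|w|>1$. These formulas show that $\rho$ and $\Phi$ extend continuously from $S$ to the edges.

\begin{lemma}\label{lem:main}
For $\la\in S$, $x,y\in\mathcal O$, and every root $v$ in a cluster, we have
\[
\frac{|\rho(v)|}{|F'(v)|^{1/2}}\lesssim g\,p_\la(x),\qquad \max_{|\xi|=r_1}|\rho|\lesssim\eps^{-1/4}p_\la(x),\qquad |\Phi(\la)|\lesssim g\,p_\la(x)\,q_\la(y).
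\]
\end{lemma}

\begin{proof}
If $v$ is selected, then $\rho(v)=x(v)$ and the first estimate is trivial. Let $v$ be a non-selected root in the cluster of $\zeta_l$, and $z$ a selected root in the cluster of $\zeta_k$. By \eqref{eq:cluster},
\begin{equation}\label{eq:weights}
|\Pi(v)|\asymp\delta_l^{a_l}\asymp\beta_l|F'(v)|^{1/2},\qquad \frac1{|\Pi'(z)|}\asymp\delta_k^{1-a_k}\asymp\frac{\alpha_k}{|F'(z)|^{1/2}} .
\end{equation}
If $k\neq l$, then $|v-z|\asymp1$. If $k=l$, then $|v-z|\asymp\delta_k=\alpha_k\beta_k$. In both cases $\alpha_k\beta_l/|v-z|\lesssim g$. The integral in \eqref{eq:lagrange} is $\lesssim\max_{|\eta|\le r_0}|x(\eta)|$, both for $\xi=v$ and for $|\xi|=r_1$. Together with \eqref{eq:quarter}, this gives the first two estimates. The third one follows by inserting them in \eqref{eq:residue}.
\end{proof}

\subsection{A lower bound in a horn}
The next lemma explains what goes wrong when a cusp is traversed in both directions.

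\begin{lemma}\label{lem:horn}
Let $\nu\ge0$. Suppose that $\nu+2$ distinct cusp points $\zeta_1,\dots,\zeta_{\nu+2}$ over $\la_0$ have the same horn $H$, and that in $H$ the first $\nu+1$ of them have excess $2$ and the last one has excess $-2$. Let $\la\in H\setminus F(\T)$ be close to $\la_0$, with $\wind(\la)=\nu$ and $\dist(\la,\partial H)=d(\la)$. Then there is a nonzero $u\in H^2$ such that
\[
\|(T-\la)u\|\lesssim\delta\,d(\la)\,\|u\|,\qquad\text{where }\delta=\max_{k\le\nu+2}\delta_k .
\]
\end{lemma}

\begin{proof}
Write $d=d(\la)$ and $l=\nu+2$. Let $\la_1\in\partial H$ satisfy $|\la-\la_1|=d$, and let $t_k\in\T$ be its preimage near $\zeta_k$, for $k\le l$. Since $d\lesssim\delta_k^{m_k+1}$, there is a root $z_k$ with
\[
|z_k-t_k|\lesssim d\,\delta_k^{1-m_k}\lesssim\delta_k^2 .
\]
By Lemma~\ref{lem:excess}(c), the roots $z_1,\dots,z_{\nu+1}$ lie in $\D$, and $z_l$ does not. There are $n-1$ other roots in $\D$. Let $r$ be the monic polynomial which has them as zeros, and let $\rho=r/Q\in\mathcal R$.

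For $k\le\nu+1$, let $b_k$ be the Blaschke product whose zeros are the roots in $\D$ other than $z_k$. Since $1-|z_k|\lesssim\delta_k$, \eqref{eq:cluster} gives $|b_k(z_k)|\gtrsim1$. Put
\[
x(\xi)=\sum_{k=1}^{\nu+1}\rho(z_k)\,\frac{b_k(\xi)}{b_k(z_k)}\,\frac{1-|z_k|^2}{1-\overline{z_k}\xi},\qquad u=\frac{x-\rho}{F-\la}.
\]
The function $Qx-r$ vanishes at all the roots in $\D$. Hence $u\in H^2$, and $(T-\la)u=P_+(x-\rho)=x$. For $k\le\nu+1$, the polynomial $r$ has $m_k/2$ zeros in the cluster of $\zeta_k$, so that $|\rho(z_k)|^2\asymp\delta_k^{m_k}$. Therefore
\[
\|x\|^2\lesssim\sum_{k=1}^{\nu+1}\delta_k^{m_k}(1-|z_k|)\lesssim d\,\delta .
\]

Consider the arc of $\T$ centered at $t_l$ of length $d\,\delta_l^{1-m_l}$. On this arc $|F-\la|\lesssim d$. Moreover $|\rho|^2\asymp\delta_l^{m_l-2}$ there, because $r$ has $m_l/2-1$ zeros in the cluster of $\zeta_l$, all at distance $\asymp\delta_l$ from the arc. It follows that
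\[
\Bigl\|\frac\rho{F-\la}\Bigr\|_{L^2}^2\gtrsim\frac1{d\,\delta_l}\ge\frac1{d\,\delta},\qquad\text{whereas}\qquad\Bigl\|\frac x{F-\la}\Bigr\|_{L^2}^2\lesssim\frac\delta d .
\]
For small $\delta$ we obtain $\|u\|^2\gtrsim1/(d\,\delta)$, and the lemma follows.
\end{proof}

\subsection{Proof of Theorem~\ref{th:C}}
Cover $F(\T)$ by finitely many disks $U$ as in Section~\ref{ss:sectors}. On the part of the resolvent set outside these disks, the resolvent is $O(1/d(\la))$. In a resolvent sector, Lemmas~\ref{lem:main} and~\ref{lem:pq} and the bound $\|T_{1/(F-\la)}\|\le1/d(\la)$ give
\[
\|(T-\la)^{-1}\|\lesssim g/d(\la).
\]
If there is no cusp point, then $g=1$ by Lemma~\ref{lem:excess}. In general, $\alpha_k$ or $\beta_k$ can exceed $1$ only if $|e_k|=2$, and it is then equal to $\delta_k^{-1/2}$. In this case $d(\la)\lesssim\delta_k^{m_k+1}\le\delta_k^3$, so $\delta_k^{-1/2}\lesssim d(\la)^{-1/6}$. Thus $g\lesssim d(\la)^{-1/3}$, which proves the upper bound.

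The symbol $F_0$ maps $\T$ onto the Jordan arc $\{t^2+it^3:-2\le t\le2\}$, so all its winding numbers vanish. The points $\pm i$ are cusp points of order $2$ over $0$, and they traverse the cusp in opposite directions. A small $\la>0$ lies in the horn, with $\delta=\la^{1/2}$ and $d(\la)\asymp\la^{3/2}$. Lemma~\ref{lem:horn} with $\nu=0$ yields
\[
\|(T_{F_0}-\la)^{-1}\|\gtrsim\la^{-2}\asymp d(\la)^{-4/3}.
\]
This completes the proof.\qed

\section{A characterization of $K$-spectrality}\label{s:5}

By Lemma~\ref{lem:excess}, only sectors at the values of cusp points can fail to be balanced. So the following criterion consists of finitely many inequalities.

\begin{theorem}\label{th:spectral}
The set $\sigma(T_F)$ is $K$-spectral for $T_F$ if and only if, at every point of $F(\T)$, all resolvent sectors are balanced.
\end{theorem}

\begin{proof}
The function $\Phi$ is defined on the whole resolvent set. If $f$ is holomorphic near $\sigma(T)$ and $\mathcal C$ is a contour surrounding $\sigma(T)$ in the domain of $f$, Cauchy's formula gives
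\begin{equation}\label{eq:calculus}
\ps{(f(T)-T_{f\circ F})x,y}=\frac1{2\pi i}\int_{\mathcal C}f\,\Phi\,d\la .
\end{equation}

Suppose that all resolvent sectors are balanced, and cover $F(\T)$ by finitely many disks $U$. For $x,y\in\mathcal O$, the function $\Phi$ is continuous up to the edges and is $O(\eps^{-\theta})$ near the centers, with $\theta<1$. Hence $\mathcal C$ can be pushed onto the boundary of the resolvent set, each edge being used at most twice. By Lemmas~\ref{lem:main} and~\ref{lem:pq} and the Cauchy--Schwarz inequality, \eqref{eq:calculus} is $\lesssim\|x\|\|y\|\max_{\sigma(T)}|f|$. Since $\|T_{f\circ F}\|\le\max_{\sigma(T)}|f|$, the spectrum is $K$-spectral.

Conversely, suppose that $\sigma(T)$ is $K$-spectral and that some resolvent sector $S$ is not balanced. Choose $k,l$ such that $g=\alpha_k\beta_l$. Then $k\ne l$. Moreover $a_k\ge1$ and $a_l<m_l$, since otherwise one of $\alpha_k,\beta_l$ would be at most $\eps^{1/2}$, and their product would be bounded by \eqref{eq:quarter}.

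Take $\la_1\in S$ close to $\la_0$. From now on $\eps$, $\delta_j$ and $g$ are evaluated at $\la_1$. Call a root of a cluster \emph{inner} or \emph{outer} according to its position at $\la_1$. Continue the roots analytically to the disk $\Delta=\{|\la-\la_1|<\eps/2\}$, keeping these labels. Then \eqref{eq:cluster} and \eqref{eq:weights} remain valid on $\Delta$. Fix a constant $A$, independent of $\la_1$, such that the cluster of $\zeta_j$ stays within distance $A\delta_j/2$ of $\zeta_j$ for all $j$ and all $\la\in\Delta$.

\smallskip
\textbf{Step 1: test vectors.} At $\la=\la_1$, fix an inner root $z_*$ near $\zeta_k$ and an outer root $w_*$ near $\zeta_l$. Let $b$ be the total number of outer roots, and $b_l=m_l-a_l$. Define $x,y\in\mathcal O$ by
\[
x(\xi)=\frac{\delta_k^{1/2}\prod_{z\ne z_*}(\xi-z)}{(\xi-(1+A\delta_k)\zeta_k)^{a_k}},\qquad
y^\sharp(\xi)=\frac{\delta_l^{1/2}\prod_{w\ne w_*}(\xi-w)}{\xi^{\,b-b_l}(\xi-(1-A\delta_l)\zeta_l)^{b_l}},
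\]
the products being taken over the inner and the outer roots at $\la_1$, respectively. On $\T$ we have $|x(\xi)|\lesssim\delta_k^{1/2}/|\xi-(1+A\delta_k)\zeta_k|$, so $\|x\|\lesssim1$. Likewise $\|y\|\lesssim1$. For $\la\in\Delta$, all inner roots $z$ and outer roots $w$ satisfy
\[
|x(z)|\,|F'(z)|^{-1/2}\lesssim\eps^{-1/2},\qquad |y^\sharp(w)|\,|F'(w)|^{-1/2}\lesssim\eps^{-1/2}.
\]
At $\la=\la_1$, these quantities are $\asymp\eps^{-1/2}$ for $z_*$ and $w_*$, and vanish for the other roots.

Formulas \eqref{eq:lagrange} and \eqref{eq:residue} continue $\Phi$ holomorphically from the component of $S\cap\Delta$ containing $\la_1$ to the whole of $\Delta$. Estimating their integral terms by \eqref{eq:quarter} and \eqref{eq:weights}, we find on $\Delta$
\[
\Phi(\la)=-\sum_{z\text{ inner}}\ \sum_{w\text{ outer}}\frac{Q(z)\,\Pi(w)\,x(z)\,y^\sharp(w)}{Q(w)\,\Pi'(z)\,F'(w)\,(w-z)}+O(\eps^{-3/4}).
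\]
Each term of the sum is $O(g/\eps)$. At $\la_1$ only the term $(z_*,w_*)$ survives, and its modulus is $\asymp g/\eps$. Hence
\begin{equation}\label{eq:big}
\sup_\Delta|\Phi|\asymp|\Phi(\la_1)|\asymp g/\eps .
\end{equation}

\smallskip
\textbf{Step 2: a test function.} Let $0<\eta<1/8$. Since $S$ is connected and $\la_0\in\partial S$, there is a Jordan arc $J\subset S\cap\{|\la-\la_1|\le\eta\eps\}$ which joins $\la_1$ to the circle $|\la-\la_1|=\eta\eps$. Let $f(\la)=c/\la+\cdots$ map the complement of $J$ in the Riemann sphere conformally onto $\D$. By Koebe's theorem, $|c|\ge\eta\eps/4$.

The function $f$ is holomorphic near $\sigma(T)$ and bounded by $1$, so the left-hand side of \eqref{eq:calculus} is $O(1)$. Since $f\Phi=O(\la^{-2})$ at infinity, we may, up to sign, replace $\mathcal C$ by a contour in $S$ closely surrounding $J$. Using the continuation of $\Phi$, we may then replace this contour by the circle $|\la-\la_1|=2\eta\eps$. On this circle $\Phi=\Phi(\la_1)+O(\eta g/\eps)$, by \eqref{eq:big} and the Schwarz lemma. Thus
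\[
|c\,\Phi(\la_1)|\lesssim1+\eta^2g,\qquad\text{and so}\qquad\eta g\lesssim1+\eta^2g,
\]
with constants independent of $\eta$ and $\la_1$. Fixing $\eta$ small, we conclude that $g$ stays bounded as $\la_1\to\la_0$. This is a contradiction.
\end{proof}

\section{A subnormal model}\label{s:6}

Let $M_\la$ denote the multiplication by the independent variable on $L^2(F(\T),|d\la|;\C^N)$.

\begin{theorem}\label{th:model}
Suppose that $\wind\ge0$ on $\C\setminus F(\T)$, and that every sector, at every point of $F(\T)$, admits a balanced selection. Then, for some $N$, there is an operator $X:H^2\to L^2(F(\T),|d\la|;\C^N)$, bounded and bounded below, such that $XT_F=M_\la X$.

Suppose moreover that each edge has the resolvent set on at least one side, and choose such a side. Then the minimal normal extension of $M_\la|_{XH^2}$ has, at almost every $\la$, multiplicity equal to the number $\kappa(\la)$ of points $t\in\T$ such that $F(t)=\la$ and the curve passes at $t$ with the chosen side on its right.
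\end{theorem}

\begin{proof}
Cover $F(\T)$ by disks $U_1,\dots,U_s$ as in Section~\ref{ss:sectors}, and fix a balanced selection in each of their sectors. This gives holomorphic left inverses $L_j(\la)$ of $T-\la$ on $U_j\setminus F(\T)$. Let $L_0(\la)$ be the resolvent on $U_0=\{|\la|>\|T\|\}$. Complete the covering of the plane by finitely many disks $U_j$, $j>s$, disjoint from $F(\T)$ and so small that $T-\la$ has a holomorphic left inverse $L_j(\la)$ on each of them. Let $(\chi_j)$ be a smooth partition of unity subordinate to this covering; thus $\chi_0=1$ near infinity.

\smallskip
\textbf{Step 1: the intertwining operator.} Let $1\le j\le s$, let $\la$ lie on an edge in $U_j$, and let $x\in\mathcal O$. Denote by $\rho^+$ and $\rho^-$ the limits of $\rho_{\la'}x$ as $\la'\to\la$ from the left and from the right of the edge, oriented arbitrarily. Let $X_jx(\la)$ be the vector with the following components, where $t$ and $w$ run over the roots in the clusters:
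\[
\frac{(x-\rho^\pm)(t)}{|F'(t)|^{1/2}}\quad(|t|=1),\qquad\frac{(\rho^+-\rho^-)(w)}{|F'(w)|^{1/2}}\quad(|w|>1),\qquad\eps^{1/4}(\rho^+-\rho^-)\in\mathcal R\cong\C^n .
\]
We pad this vector with zeros so that its length is the same on all edges, set $X_jx=0$ outside $U_j$, and let $X=(X_1,\dots,X_s)$.

Passing to the limit in Lemma~\ref{lem:main}, we get $|X_jx(\la)|\lesssim p_\la(x)$. By Lemma~\ref{lem:pq}, $X$ extends to a bounded operator on $H^2$. If $x=(T-\la)u$ with $u\in\mathcal O$, then \eqref{eq:range} gives $\rho^+=\rho^-=-\rho_0$ and $x-\rho^\pm=(F-\la)u$. So $Xx(\la)=0$. This means that $XT=M_\la X$.

\smallskip
\textbf{Step 2: the jumps.} Let $x,y\in\mathcal O$, and put
\[
\Lambda_j(\la)=\ps{L_j(\la)x,y},\qquad \Phi_j(\la)=\ps{T_{1/(F-\la)}x,y}-\Lambda_j(\la).
\]
For $1\le j\le s$, the function $\Lambda_j$ is given by the right-hand side of \eqref{eq:residue} with $x-\rho$ in place of $\rho$, provided that $x$ is a polynomial, which we now assume. It therefore has boundary values $\Lambda_j^\pm$ on the edges, and is $O(\eps^{-\theta})$ near the center of $U_j$ for some $\theta<1$.

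In the difference $\Lambda_j^+-\Lambda_j^-$, the integral term and the terms coming from roots with $|w|>1$ involve only $\rho^+-\rho^-$. A root $t\in\T$ is a limit of roots outside $\overline\D$ from exactly one side of the edge. Up to sign, it contributes $(x-\rho^\pm)(t)y^\sharp(t)/F'(t)$. Consequently,
\begin{equation}\label{eq:jump}
|\Lambda_j^+(\la)-\Lambda_j^-(\la)|\lesssim|X_jx(\la)|\,q_\la(y).
\end{equation}

\smallskip
\textbf{Step 3: $X$ is bounded below.} Apply Green's formula to $\chi_j\Lambda_j$ on each component of $U_j\setminus F(\T)$, and sum over $j$. The centers contribute nothing, and $\Lambda_0(\la)=-\ps{x,y}/\la+O(\la^{-2})$ at infinity. Since $\sum_j\overline\partial\chi_j=0$, we may replace $\Lambda_j$ by $-\Phi_j$ in the area integrals. We obtain
\[
2\pi i\,\ps{x,y}=\sum_{j=1}^s\int_{F(\T)\cap U_j}\chi_j\,(\Lambda_j^+-\Lambda_j^-)\,d\la+2i\sum_j\int\Phi_j\,\overline\partial\chi_j\,dA .
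\]
By \eqref{eq:jump} and Lemma~\ref{lem:pq}, the first sum is $\lesssim\|Xx\|\|y\|$. By Lemmas~\ref{lem:main} and~\ref{lem:pq}, the area integrals with $1\le j\le s$ are $\lesssim\|x\|_{A^2}\|y\|$. For the other indices $j$, the operator
\[
T_{1/(F-\la)}-L_j(\la)=L_j(\la)\bigl((T-\la)T_{1/(F-\la)}-I\bigr)
\]
is compact and depends continuously on $\la\in U_j$. So the corresponding integrals add up to $\ps{\mathcal Kx,y}$ for a compact operator $\mathcal K$. By density,
\[
\|x\|\lesssim\|Xx\|+\|x\|_{A^2}+\|\mathcal Kx\|\qquad\text{for all }x\in H^2 .
\]
The inclusion of $H^2$ in $A^2$ is compact. Hence $X$ has closed range and finite-dimensional kernel. This kernel is invariant under $T$, so it is trivial by Fact~\ref{f:eig}.

\smallskip
\textbf{Step 4: the multiplicity.} The smallest reducing subspace of $M_\la$ containing $XH^2$ is the direct integral of the spaces $\{Xx(\la):x\text{ a polynomial}\}$. We have to compute their dimension. Let $\la$ lie on an edge, and call the chosen side the minus side. The limit $Z^-$ of the selection on this side consists of all the roots in $\D$, and of those roots on $\T$ at which the chosen side is on the left of the curve. So exactly $\kappa(\la)$ roots in $\overline\D$ are not in $Z^-$, and they all lie on $\T$.

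If $Xx(\la)=0$, then $x-\rho^-$ vanishes at these $\kappa(\la)$ points. Conversely, if it does, then $Qx-Q\rho^-$ vanishes at every root in $\overline\D$; hence $\rho^+=\rho^-$ and $Xx(\la)=0$. These $\kappa(\la)$ linear conditions on $x$ are independent, because $\rho^-$ depends only on $x|_{Z^-}$. The dimension is therefore $\kappa(\la)$.
\end{proof}

\section{Consequences for similarity}\label{s:7}

\subsection{Similarity to a normal operator}

\begin{proof}[Proof of Theorem~\ref{th:B}]
$(1)\Rightarrow(2)$. A normal operator has linear resolvent growth and no nonzero Fredholm index. Both properties are preserved by similarity.

$(2)\Rightarrow(3)$. Suppose that $F$ has a cusp point, with horn $H$. Since $\wind=0$ everywhere, Fact~\ref{f:branch} provides a second cusp point which traverses the same cusp in the opposite direction. Their excesses in $H$ are $2$ and $-2$. Take $\la\in H$ tending to the cusp, and so close to an edge of $H$ that $\dist(\la,\partial H)=d(\la)$. Lemma~\ref{lem:horn} gives $d(\la)\|(T-\la)^{-1}\|\to\infty$, contrary to (2).

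$(3)\Rightarrow(1)$. All sectors are resolvent sectors, and they are balanced by Lemma~\ref{lem:excess}. By Theorem~\ref{th:model}, $T$ is similar to a subnormal operator. Its spectrum $F(\T)$ has zero area, so this operator is normal, and its multiplicity is $\kappa(\la)$. As $\wind$ has no jump, each edge is traversed equally often in the two directions. Hence $\kappa(\la)$ is half the number of preimages of $\la$ on $\T$.
\end{proof}

\subsection{Symbols with values on a Jordan curve}

\begin{proof}[Proof of Theorem~\ref{th:A}]
Let $\kappa_+(\la)$ and $\kappa_-(\la)$ be the numbers of times that $F$ passes through $\la\in\Gamma$ in the positive and in the negative direction. Outside a finite set, $\kappa_+-\kappa_-=\nu$. The operator $M_-$ is absolutely continuous with respect to arc length, and has multiplicity $\kappa_-$.

If $\nu=0$, then $\sigma(T)=F(\T)$. By Fact~\ref{f:branch}, condition (i) then means that there is no cusp point, in which case (ii) is void. So the result follows from Theorem~\ref{th:B}. From now on $\nu\ge1$, so that $F(\T)=\Gamma$ and $\sigma(T)=\overline G$.

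\smallskip
\textbf{Step 1: the sectors.} At each $\la_0\in\Gamma$ there are two edges, an outer sector with $\wind=0$, and an inner sector with $\wind=\nu$. A preimage of $\la_0$ which is not a turning point traverses both edges. We call it \emph{positive} or \emph{negative} according to its direction. There are $\nu$ more positive preimages than negative ones. They are all cusp points if $\la_0$ is a cusp of $\Gamma$, and they all have odd order otherwise.

When $\la$ crosses an edge from the outer to the inner sector, one root enters $\D$ in each positive cluster, and one root leaves $\D$ in each negative cluster. Turning points have excess $0$ in both sectors.

If $\la_0$ is not a cusp, all excesses are $0$ or $\pm1$, and the outer sector is balanced. In the inner sector, the positive preimages have excess $1$. From the $n+\nu$ roots in $\D$, discard one root in each of $\nu$ positive clusters. We get a selection with $|e_k|\le1$ for all $k$, which is balanced.

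Suppose now that $\la_0$ is a cusp with no negative preimage. Then it has exactly $\nu$ positive preimages. Discarding one root in each of their clusters, we get a selection in the inner sector with the same numbers $e_k$ as in the outer sector. If the horn lies in $G$, all these numbers are $0$. If the cusp is inward, then $e_k=-2$ at cusp points and $e_k=0$ at turning points. In the latter case, \eqref{eq:balanced} says that for every cusp point $\zeta_l$,
\[
\frac3{m_k}\ge\frac1{m_l}\ \text{ if $\zeta_k$ is a cusp point},\qquad \frac1{m_k}\ge\frac1{m_l}\ \text{ if $\zeta_k$ is a turning point}.
\]
This is condition (ii) at $\la_0$.

\smallskip
\textbf{Step 2: sufficiency.} Assume (i) and (ii). By Step 1, Theorem~\ref{th:model} applies. So $T$ is similar to $M_\la|_{\mathcal M}$, where $\mathcal M=XH^2$, and the minimal normal extension of this operator has multiplicity $\kappa_+$.

By the theorems of Carath\'eodory and Mergelyan, $\tau^{-1}$ is a uniform limit of polynomials on $\overline G$. Hence $\mathcal M$ is invariant under the unitary operator $\tau^{-1}(M_\la)$. The restriction $V$ of the latter to $\mathcal M$ is an isometry, and $M_\la|_{\mathcal M}=\tau(V)$. The Wold decomposition of $V$ shows that $M_\la|_{\mathcal M}$ is unitarily equivalent to $T_\tau^{(k)}\oplus N_0$, where $N_0$ is normal with spectrum in $\Gamma$. Comparing Fredholm indices in $G$, we get $k=\nu$.

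The minimal normal extension of $T_\tau$ is the multiplication by $\tau$ on $L^2(\T)$. It has multiplicity one with respect to harmonic measure, which is equivalent to arc length because $\Gamma$ is rectifiable. It follows that $N_0$ is absolutely continuous, with multiplicity $\kappa_+-\nu=\kappa_-$. Thus $N_0$ is unitarily equivalent to $M_-$, and \eqref{eq:clark} holds.

\smallskip
\textbf{Step 3: necessity.} Assume \eqref{eq:clark}. Then $T$ is similar to a restriction of a normal operator with spectrum in $\Gamma$. So $\sigma(T)$ is $K$-spectral, and
\begin{equation}\label{eq:below}
\|(T-\la)u\|\gtrsim d(\la)\|u\|\qquad\text{for all }\la\in\C,\ u\in H^2 .
\end{equation}
Suppose that a cusp has a negative preimage. It then has at least $\nu+1$ positive ones. If the horn lies in $G$, then in the horn $\wind=\nu$, positive preimages have excess $2$, and negative ones have excess $-2$. If the horn lies outside $G$, then $\wind=0$ there and the signs are reversed. In both cases Lemma~\ref{lem:horn} applies and contradicts \eqref{eq:below}. This proves (i). Finally, all outer sectors are balanced by Theorem~\ref{th:spectral}, and Step 1 gives (ii).
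\end{proof}

\subsection{An example}
The Jordan arc $F_0(\T)$ can be closed up by a vertical segment, so \eqref{eq:F0} is a counterexample to \eqref{eq:clark} with $\nu=0$. We end with a counterexample in which the normal summand is absent.

\begin{example}\label{ex:cardioid}
Let
\[
F(z)=\frac1{(v+i)^2},\qquad\text{where }v=s^5-\frac1s\ \text{ and }\ s=i\,\frac{1+z}{1-z}.
\]
The map $v\mapsto(v+i)^{-2}$ sends the upper half-plane conformally onto the interior of a cardioid $\Gamma$, which has an inward cusp at $0$. When $z$ goes around $\T$, the variable $s$ increases along the real line, and $v$ increases from $-\infty$ to $+\infty$ on each of the half-lines $s<0$ and $s>0$. Thus $F$ goes twice around $\Gamma$ and never backs up.

The preimages of the cusp correspond to $s=0$ and $s=\infty$. They have orders $2$ and $10$. As $10>3\cdot2$, the operator $T_F$ is not similar to $T_\tau\oplus T_\tau$; by Theorem~\ref{th:spectral}, its spectrum is not even $K$-spectral. If $s^5$ is replaced by $s^3$, the orders become $2$ and $6$, and $T_F$ is similar to $T_\tau\oplus T_\tau$. Hence the similarity class of a rational Toeplitz operator depends on the parametrization of the curve, and not only on the path that the symbol follows.
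\end{example}

\begin{thebibliography}{99}

\bibitem{BS} A.~B\"ottcher and B.~Silbermann, \emph{Analysis of Toeplitz operators}, Springer, Berlin, 1990.

\bibitem{Clark78} D.~N.~Clark, \emph{A similarity problem for Toeplitz operators}, in: 99 unsolved problems in linear and complex analysis, Zap. Nauchn. Sem. LOMI \textbf{81} (1978), 107--108; J. Soviet Math. \textbf{26} (1984), 2160--2161.

\bibitem{Clark80} D.~N.~Clark, \emph{On a similarity theory for rational Toeplitz operators}, J. Reine Angew. Math. \textbf{320} (1980), 6--31.

\bibitem{ClarkLoops} D.~N.~Clark, \emph{On Toeplitz operators with loops}, J. Operator Theory \textbf{4} (1980), 37--54; part II, ibid. \textbf{7} (1982), 109--123.

\bibitem{CM} D.~N.~Clark and J.~H.~Morrel, \emph{On Toeplitz operators and similarity}, Amer. J. Math. \textbf{100} (1978), 973--986.

\bibitem{Conway} J.~B.~Conway, \emph{The theory of subnormal operators}, Amer. Math. Soc., Providence, 1991.

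\bibitem{Duren} P.~L.~Duren, \emph{Theory of $H^p$ spaces}, Academic Press, New York, 1970.

\bibitem{Gamal} M.~F.~Gamal', \emph{On Toeplitz operators similar to isometries}, J. Operator Theory \textbf{59} (2008), 3--28.

\bibitem{GK} L.~Golinskii and S.~Kupin, \emph{On local non-tangential growth of the resolvent of a banded Toeplitz operator}, arXiv:2506.00584.

\bibitem{GKV} L.~Golinskii, S.~Kupin and A.~Vishnyakova, \emph{On the growth of resolvent of Toeplitz operators}, arXiv:2401.12095.

\bibitem{Peller} V.~V.~Peller, \emph{Spectrum, similarity, and invariant subspaces of Toeplitz operators}, Math. USSR-Izv. \textbf{29} (1987), 133--144.

\bibitem{Treil} S.~R.~Treil, \emph{The resolvent of a Toeplitz operator may have arbitrary growth}, Zap. Nauchn. Sem. LOMI \textbf{157} (1987), 175--177.

\bibitem{Wang} D.~Wang, \emph{Similarity of smooth Toeplitz operators}, J. Operator Theory \textbf{12} (1984), 319--329.

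\bibitem{Y87} D.~V.~Yakubovich, \emph{Similar models of Toeplitz operators}, Zap. Nauchn. Sem. LOMI \textbf{157} (1987), 113--123.

\bibitem{Y91} D.~V.~Yakubovich, \emph{On the spectral theory of Toeplitz operators with a smooth symbol}, Algebra i Analiz \textbf{3} (1991), no.~4.

\bibitem{Y96} D.~V.~Yakubovich, \emph{Dual piecewise analytic bundle shift models of linear operators}, J. Funct. Anal. \textbf{136} (1996), 294--330.

\end{thebibliography}

\end{document}
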